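# The path-sum theorem by direct substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The path-sum theorem of Giscard, Thwaite and Jaksch expresses the sum of all walks between two vertices of a weighted digraph as a sum, over simple paths, of products of branched continued fractions. The weights need not commute. We prove the theorem by checking that the path-sum solves $X=I+AX$. The check uses the definition of the continued fraction once, together with the fact that a path either visits a given vertex exactly once or avoids it. The path-sum formulas for the matrix inverse, exponential, logarithm and complex powers follow.

## 1. The theorem

Let $G$ be a directed graph, with loops allowed. The edge $u\to v$ has weight $a_{vu}$, and $a_{vu}=0$ if there is no such edge. Put $A=(a_{vu})$. The weight $a(w)$ of a walk $w$ is the product of its edge weights, written from right to left, and $|w|$ is its length. A *path* is a walk with distinct vertices, possibly of length zero.

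We work in two settings.

- **Matrix weights.** The graph is finite, and $a_{vu}$ is a $d_v\times d_u$ matrix over a ring. The symbol $1$ denotes an identity matrix of the appropriate size.
- **Formal weights.** The graph is arbitrary, and its edges carry distinct noncommuting letters. We compute with formal integer series in these letters. An infinite sum is allowed when each word occurs in only finitely many summands.

For a vertex $v$ of an induced subgraph $H$, define recursively

$$F_H[v]=\bigl(1-C_H[v]\bigr)^{-1},\tag{1}$$

$$C_H[v]=\sum a_{vu_m}\,F_{H\setminus\{u_1,\dots,u_{m-1}\}}[u_m]\,a_{u_mu_{m-1}}\cdots F_{H\setminus\{u_1\}}[u_2]\,a_{u_2u_1}.\tag{2}$$

The sum is over the simple cycles $v=u_1\to\cdots\to u_m\to v$ of $H$. A loop ($m=1$) contributes $a_{vv}$. For a path $p=(v_0,\dots,v_k)$ in $G$, put

$$W(p)=F_{G\setminus\{v_0,\dots,v_{k-1}\}}[v_k]\,a_{v_kv_{k-1}}\cdots F_{G\setminus\{v_0\}}[v_1]\,a_{v_1v_0}\,F_G[v_0].\tag{3}$$

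The *path-sum* from $\alpha$ to $\omega$ is

$$X_{\omega\alpha}=\sum_{\text{paths }p\text{ from }\alpha\text{ to }\omega}W(p).$$

The main theorem of [1] (Theorem 2.1 there) says that $X_{\omega\alpha}$ is the sum of the weights of all walks from $\alpha$ to $\omega$, and that this holds regardless of norms by analytic continuation. We state each meaning of the infinite sum explicitly.

**Theorem (path-sum).** Let $w$ range over all walks from $\alpha$ to $\omega$.

**(a)** For formal weights on any graph, (1)–(2) have a unique solution, and $X_{\omega\alpha}=\sum_w a(w)$.

**(b)** Let $G$ be finite, with complex matrix weights of any norm. Suppose that the inverses occurring in the expression for $X_{\omega\alpha}$ exist. Then $\sum_w t^{|w|}a(w)$ is the Taylor series of a rational function that is regular at $t=1$ and has value $X_{\omega\alpha}$ there. In particular:

- $X_{\omega\alpha}=\sum_w a(w)$ whenever this series, grouped by length, converges;
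- $X_{\omega\alpha}=((I-A)^{-1})_{\omega\alpha}$ whenever $I-A$ is invertible.

**(c)** On any graph, the identity in (a) remains valid when the letters are replaced by nonzero complex matrices of compatible sizes, provided that the sum over $w$ of the products of the edge norms is finite.

## 2. Earlier proofs, and what is new

There are three known routes that work for noncommuting weights.

**Unique factorization.** The paper [1] takes the theorem from its companion [2]. There it is derived from a unique factorization theorem for walks under a nonassociative "nesting" product. The treatment of positive definite matrices in [3] rests on the same result.

**Loop erasure.** Cutting a walk at successive last exits gives (3), with each $F$ replaced by a sum of closed walks in a subgraph. For scalar weights this is Feenberg's expansion [4], [5, Chapter 6], or Lawler's formula [6, Proposition 3.1]. The argument respects the order of the factors. To obtain (1)–(2), one next cuts closed walks at their returns and applies the first decomposition inside each excursion. One then identifies the closed-walk sums with the $F$'s recursively.

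**Elimination.** This is the shortest earlier route I know. Write $R^H=(I-A|_H)^{-1}$. Block inversion gives the two identities

$$R^H_{\omega\alpha}=\sum_u R^{H\setminus\alpha}_{\omega u}\,a_{u\alpha}\,R^H_{\alpha\alpha}\qquad(\omega\ne\alpha),$$

$$R^H_{\alpha\alpha}=\Bigl(1-a_{\alpha\alpha}-\sum_{u,u'}a_{\alpha u'}R^{H\setminus\alpha}_{u'u}a_{u\alpha}\Bigr)^{-1}.$$

One iterates the first identity, as in [7, §4] and [8, Proposition 3.1] for scalars. One substitutes the result into the second and concludes by induction that $F_H[v]=R^H_{vv}$. The inverses $R^H$ must be assumed or shown to exist.

All three routes establish what $F_H[v]$ represents, and to do so they prove the expansion on a whole family of subgraphs.

**The new proof** removes that step. It never interprets $F_H[v]$, and it uses only the defining relation $(1-C)F=1$. It needs no decomposition of walks, no block inversion formula, no inverses $R^H$, and no instance of the theorem on a smaller graph. The path expansion and the cycle recursion are verified together by one summation, with no induction. The contribution is this proof; the formulas are those of [1].

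Two related ideas deserve credit. Indexing by the paths from a root is the idea of Godsil's path tree [9]. Extending a path, or cutting it back when it meets itself, is the transition rule of chronological loop erasure, known in Markov chain theory as the *derived chain* [10]. Equation (5) below has the form of a balance equation for that chain. The observation here is that the definition of the continued fraction already is this equation. I know of no earlier proof of the path-sum theorem along these lines.

## 3. The proof

**Proposition.** In either setting, fix $\alpha$ and suppose that $W(p)$ is defined for every path $p$ starting at $\alpha$. Then for every vertex $v$,

$$X_{v\alpha}=\delta_{v\alpha}+\sum_u a_{vu}X_{u\alpha}.\tag{4}$$

*Proof.* All paths in this proof start at $\alpha$. Write $\bar q$ for the last vertex of $q$. Write $q\succeq p$ if $q$ begins with $p$, allowing $q=p$.

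Let $p$ end at $v$, and let $H$ be $G$ with the other vertices of $p$ deleted. A cycle in (2) is the same thing as a continuation of $p$ to a path $q\succeq p$, followed by an edge $\bar q\to v$. Its term in (2), multiplied on the right by $W(p)$, is factor for factor $a_{v\bar q}W(q)$.

Multiply $W(p)$ on the left by $1-C_H[v]$. This cancels its leftmost factor $F_H[v]$, so

$$W(p)-\sum_{q\succeq p}a_{v\bar q}\,W(q)=
\begin{cases}1&\text{if }p=(\alpha),\\ a_{v\bar r}\,W(r)&\text{if }p\text{ is the path }r\text{ followed by }v.\end{cases}\tag{5}$$

Sum (5) over all $p$ ending at $v$. Each path $q$ that **visits** $v$ occurs once in the sums on the left, namely when $p$ is its initial segment up to $v$. Each path $r$ that **avoids** $v$ occurs once on the right, unless there is no edge $\bar r\to v$, in which case $a_{v\bar r}=0$. Hence

$$X_{v\alpha}=\delta_{v\alpha}+\sum_{\text{all }q}a_{v\bar q}\,W(q)=\delta_{v\alpha}+\sum_u a_{vu}X_{u\alpha}.\qquad\blacksquare$$

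It remains to check that the expressions are defined and to read off the theorem from $X=I+AX$.

*Proof of (a).* Every word in the term belonging to a path or cycle contains all the edges of that path or cycle. A given word therefore occurs in only finitely many terms, so all the sums above are allowed.

Each term of (2) contains an explicit edge letter. Thus $C_H[v]$ has no constant term, and (1) is equivalent to $F_H[v]=1+C_H[v]F_H[v]$. This equation gives the degree-$n$ part of each $F$ in terms of parts of lower degree, so there is exactly one solution.

Comparing degrees in (4) shows that the degree-$n$ part of $X$ is $A^n$. Its $(\omega,\alpha)$ entry is the sum of the weights of the walks of length $n$ from $\alpha$ to $\omega$. ∎

*Proof of (b).* Use the weights $ta_{vu}$ over the field $\mathbb C(t)$. From the innermost inverse outward, each $1-C_H[v]$ is regular at $t=0$ and equals $1$ there. So all the inverses (1) exist over $\mathbb C(t)$. By (4),

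$$X(t)=(I-tA)^{-1},$$

whose Taylor series at $0$ is $\sum_n t^nA^n$.

By hypothesis, each matrix inverted in forming $X_{\omega\alpha}(t)$ is invertible at $t=1$. Hence $X_{\omega\alpha}(t)$ is regular there, with value $X_{\omega\alpha}$. The two special cases follow from Abel's limit theorem and from continuity of matrix inversion, respectively. ∎

*Proof of (c).* By the recursion in (a), the series $F_H[v]$ and $C_H[v]$ are combinations of closed walks at $v$ with nonnegative coefficients. For a series $S$ with nonnegative coefficients, let $|S|\in[0,\infty]$ be its value when each letter is replaced by the operator norm of its matrix. By (a) and the hypothesis, $|X_{\omega\alpha}|<\infty$.

All edge norms are positive and all $|F|\ge1$, so every factor $F$ in a term of $X_{\omega\alpha}$ has $|F|<\infty$. Then $|F|=1+|C||F|$ gives $|C|<1$, and the same reasoning applies to the factors in the terms of $C$. Thus the series at every depth converge absolutely, and substituting the matrices preserves (1)–(3) and the identity in (a). ∎

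**Example.** Take the complete graph on $\{1,2,3\}$ with loops, and let $\alpha=1$ and $v=2$. The two instances of (5) are

$$W(12)=a_{21}W(1)+a_{22}W(12)+a_{23}W(123),$$

$$W(132)=a_{23}W(13)+a_{22}W(132).$$

Each of the five paths from $1$ appears exactly once on the right. Adding gives $X_{21}=a_{21}X_{11}+a_{22}X_{21}+a_{23}X_{31}$.

## 4. The matrix functions

We now deduce the four applications in [1], each of which is proved there by a separate resummation.

Let $N$ be a square matrix, partitioned in any way with square diagonal blocks. Let $G$ be the graph of the nonzero blocks of $A=I-N$, and write $P(N)$ for the matrix of path-sums. Separating the loop from the other cycles turns (1)–(3) into

$$P(N)_{\omega\alpha}=\sum_{(v_0,\dots,v_k)}(-1)^k\,F_{G\setminus\{v_0,\dots,v_{k-1}\}}[v_k]\,N_{v_kv_{k-1}}\cdots N_{v_1v_0}\,F_G[v_0],\tag{6}$$

$$F_H[v]=\Bigl(N_{vv}-\sum(-1)^mN_{vu_m}F_{H\setminus\{u_1,\dots,u_{m-1}\}}[u_m]\cdots F_{H\setminus\{u_1\}}[u_2]\,N_{u_2v}\Bigr)^{-1}.\tag{7}$$

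Here (6) runs over the paths from $\alpha$ to $\omega$, and (7) runs over the simple cycles at $v$ in $H$ of length $m\ge2$.

In what follows, $M$ is a partitioned complex matrix.

**Inverse** [1, Theorem 3.2]. If $M$ is invertible, part (b) gives

$$(M^{-1})_{\omega\alpha}=P(M)_{\omega\alpha}$$

as soon as the inverses required for this one block exist. If the inverses required for all blocks exist, then (4) reads $M\,P(M)=I$. In that case invertibility of $M$ is a conclusion, and no limit or continuation is involved.

**Resolvent.** Take $N=sI-M$ over $\mathbb C(s)$. From the inside outward, each bracket in (7) is $sI+O(1)$ as $s\to\infty$, so its inverse exists and is $O(1/s)$. By (4), for every $M$,

$$P(sI-M)=(sI-M)^{-1}\tag{8}$$

as rational functions. The off-diagonal blocks of $N$ are $-M_{vu}$, so the signs in (6) and (7) cancel.

**Exponential** [1, Theorem 3.3]. For $\operatorname{Re}s>\|M\|$ we have $\int_0^\infty e^{-st}e^{tM}\,dt=(sI-M)^{-1}$. Hence (8) gives

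$$e^{\tau M}=\mathcal L^{-1}\{P(sI-M)\}(\tau)$$

for $\tau>0$. The inverse Laplace transform of a rational function vanishing at infinity is an exponential polynomial. Both sides are therefore entire, and they agree for all $\tau\in\mathbb C$.

**Logarithm** [1, Theorem 3.5]. Suppose that $M$ has no eigenvalue in $(-\infty,0]$, and put $N(x)=I+x(M-I)$. Richter's formula [11, Theorem 11.1] states that the principal logarithm is $\int_0^1(M-I)N(x)^{-1}\,dx$. The integrand equals $x^{-1}(I-N(x)^{-1})$. The proof of (b), with $A=I-M$ and $t=x$, gives $N(x)^{-1}=P(N(x))$ as rational functions. So

$$\log M=\int_0^1x^{-1}\bigl(I-P(N(x))\bigr)\,dx .$$

The diagonal blocks of the integrand are $x^{-1}(1-F_G[\alpha])$. In an off-diagonal block, a path of length $k$ contributes

$$(-x)^{k-1}F_{G\setminus\{v_0,\dots,v_{k-1}\}}[v_k]\,M_{v_kv_{k-1}}\cdots M_{v_1v_0}F_G[v_0].$$

If the required inverses exist on $[0,1]$, as assumed in [1], these terms are continuous and can be integrated separately. This is the formula of [1].

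**Complex powers** [1, Theorem 3.1]. Choose a branch of $\log s$ near each nonzero eigenvalue $\lambda$ of $M$. The power is

$$M^q=\sum_{\lambda\ne0}\operatorname*{Res}_{s=\lambda}\,s^q(sI-M)^{-1}.$$

For invertible $M$ this is the usual definition by Cauchy's integral. For singular $M$ it vanishes on the generalized kernel. This matches the convention of [1, Example 4.1], where $q=-1$ gives the Drazin inverse.

The inverse Z-transform at a complex index $n$ is read through its residue formula,

$$\mathcal Z^{-1}\{g\}[n]=\sum_{z_0\in\mathbb C\setminus\{0\}}\operatorname*{Res}_{z=z_0}z^{n-1}g(z).$$

Substitute $s=1/z$, with $\log z=-\log s$, so that $s^q\,ds=-z^{-q-2}\,dz$. Residues of differential forms are invariant under a change of coordinate, so (8) gives

$$M^q=-\mathcal Z^{-1}\bigl\{P(z^{-1}I-M)\bigr\}[n]\Big|_{n=-q-1},$$

which is the formula of [1].
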